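\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sh}{\widehat{s}}
\newcommand{\st}{\widetilde{s}}
\newcommand{\kh}{\widehat{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\psh}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\pen}{pen}

\begin{document}

\title[Optimal selection and aggregation of arbitrary kernels]{Optimal selection and aggregation of arbitrary kernels for density estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We build selection and aggregation rules for any finite collection of kernel estimators of a square integrable density, all computed on the whole sample. We prove oracle inequalities with no assumption on the kernels, and with leading constant exactly $1$ for the aggregate. Their remainder is optimal around every density, bounded or not, and is out of reach of the penalized criterion of \cite{LMRB16}.
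\end{abstract}

\maketitle

\section{Introduction}

Oracle inequalities are the usual yardstick for data-driven smoothing. In least-squares density estimation, they are available for penalized model selection \cite{Mas07}, for cross-validation \cite{AL16}, for bandwidth selection \cite{GL11,LMR17} and for aggregation \cite{RT07,Bel17}.

We consider $M$ general kernel estimators $\sh_k$, $k\in\sK$, of a density $s$, built on a single sample of size $n$. The same sample must be used to choose among them. The reference result is Theorem~3.1 of Lerasle, Magalh\~aes and Reynaud-Bouret \cite{LMRB16}. It says that, for $\theta\in(0,1)$ and with probability at least $1-e^{-x}$, an optimally penalized least-squares criterion selects a kernel $\kh_{\pen}$ such that
\begin{equation}\label{eq:LMRB}
\norm{\sh_{\kh_{\pen}}-s}^2\le(1+\theta)\min_{k\in\sK}\norm{\sh_k-s}^2+\square\,\frac{\Upsilon\,(x+\log M)^2}{\theta n}\enspace .
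\end{equation}
Here and below, $\square$ is a positive absolute constant, not always the same. The density must be bounded, the kernels must be symmetric and bounded by a multiple of $n$, and $\Upsilon\ge\norm{s}_\infty$ must satisfy six conditions involving the kernels and $s$.

Penalized comparison to overfitting was later introduced for Parzen's estimators \cite{LMR17} and adapted to projection kernels \cite{HNN25}. The inequality of \cite{LMR17} also has a leading constant larger than $1$ and a remainder at least quadratic in $x+\log M$. Leading constant $1$ with a remainder linear in $x+\log M$ was obtained by Bellec \cite{Bel17} for \emph{deterministic}, uniformly bounded functions and a bounded density. Results of this kind apply to estimators only after splitting the sample \cite{RT07}, which changes the oracle. Inequalities with leading constant $1$ and no splitting are known for affine estimators in Gaussian or sub-Gaussian regression \cite{DS12,Bel18,Pen26}, where they involve conditions on the smoothing matrices or their operator norms. Unbounded dictionaries are handled in \cite{LO11} and unbounded densities in \cite{Bir14}, with leading constants larger than $1$.

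This paper removes all the assumptions behind \eqref{eq:LMRB} and finds the optimal remainder. For every finite collection of kernels, we construct a convex combination $\st$ of the $\sh_k$ such that, with probability at least $1-e^{-x}$,
\begin{equation}\label{eq:intro}
\norm{\st-s}^2\le\min_{k\in\sK}\norm{\sh_k-s}^2+\square\,\frac{\norm{s}_\infty(x+\log M)}{n}\enspace .
\end{equation}
We also construct a selection rule that satisfies \eqref{eq:LMRB} with $\norm{s}_\infty(x+\log M)$ in place of $\Upsilon(x+\log M)^2$. Neither rule uses any information on $s$. More generally, for every $s\in L^2$, both results hold with an explicit remainder $\omega_s((x+\log M)/n)$, and we prove a matching lower bound around every $s$.

The proof does not use concentration of $U$-statistics. We write the difference of two estimators as the exact average of two reweighted estimators, each of which ignores part of the sample and can be validated on that part. The weights are redrawn until both reweighted estimators have a norm comparable to that of their average. The main new fact is a distribution-free bound on the number of draws that this requires. Several ingredients are borrowed. The weights are a lazy version of McCarthy's half-samples \cite{McC69}, and redrawing until balance is the rerandomization of \cite{MR12}. Comparing a sum with a lazy random walk through Fourier transforms goes back to \cite{Hal77,KKS95}. Validation is done by median-of-means \cite{NY83}, used for density estimation in \cite{LO11} and for pairwise comparisons in \cite{LM20}. The last step is a pairwise form of $Q$-aggregation \cite{DRZ12,Bel17}.

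Our rules differ from the penalized criterion of \cite{LMRB16}, and they take the confidence level as an input. Both features are unavoidable. For that criterion, the square in \eqref{eq:LMRB} is sharp up to a logarithmic factor. Moreover, no single estimator satisfies \eqref{eq:intro} for all $x$ and all bounded $s$. If an arbitrarily slowly growing factor is allowed in the remainder, one estimator works for all large $x$.

Section~\ref{sec:not} gives the framework, the rules and two probabilistic tools. The oracle inequalities are stated in Section~\ref{sec:opt} and specialized to projection, Parzen and weighted projection kernels. Section~\ref{sec:min} deals with lower bounds and with the confidence level. All proofs are in Section~\ref{sec:proofs}.

\section{Kernel selection and aggregation for least-squares density estimation}\label{sec:not}

\subsection{Setting}
Let $(\X,\mathcal X,\mu)$ be a $\sigma$-finite measure space such that $L^2=L^2(\mu)$ is separable, with norm $\norm{\cdot}$ and inner product $\psh{\cdot}{\cdot}$. We observe $n\ge2$ i.i.d.\ variables $X_1,\dots,X_n$ whose law $P$ has a density $s\in L^2$. For $f\in L^2$ we write $Pf=\psh fs$.

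A \emph{kernel} is any measurable function $k:\X^2\to\R$ such that $k(y,\cdot)\in L^2$ for all $y\in\X$. It defines the estimator
\[
\sh_k=\frac1n\sum_{i=1}^nk(X_i,\cdot)\in L^2\enspace .
\]
The difference of two kernels is a kernel. A deterministic function $f\in L^2$ is the estimator of the kernel $k(y,z)=f(z)$. Throughout, $\sK$ is a collection of $M\ge2$ kernels. The three examples of \cite{LMRB16} fit in this framework without restriction.

\smallskip\noindent\textbf{Example 1: Projection estimators.} Here $k(y,z)=\sum_\ell\varphi_\ell(y)\varphi_\ell(z)$, where $(\varphi_\ell)$ is an orthonormal basis of a finite-dimensional subspace of $L^2$.

\smallskip\noindent\textbf{Example 2: Parzen's estimators.} Here $k(y,z)=|\det H|^{-1}K(H^{-1}(z-y))$ on $\R^d$, where $K\in L^2(\R^d)$ and $H$ is an invertible matrix.

\smallskip\noindent\textbf{Example 3: Weighted projection estimators.} Here $k(y,z)=\sum_{\ell=1}^pw_\ell\varphi_\ell(y)\varphi_\ell(z)$, for an orthonormal system $(\varphi_\ell)$ and real weights $w_\ell$.

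\smallskip
The remainders are expressed through the function
\[
\omega_s(\eps)=\inf_{t\ge0}\Big\{t\eps+\int_{\{s>t\}}s^2\,d\mu\Big\},\qquad\eps>0\enspace .
\]
A similar trade-off on a truncation level is used by Birg\'e \cite{Bir14}. The function $\omega_s$ is nondecreasing and tends to $0$ at $0$. From the definition and the bound $\int_{\{s\le t\}}s^2d\mu\le t$,
\begin{equation}\label{eq:omega}
\omega_s(c\eps)\le c\,\omega_s(\eps)\quad\text{for }c\ge1,\qquad\qquad\omega_s(\eps)=\norm s^2\quad\text{for }\eps\ge1\enspace .
\end{equation}
We set $\omega_s(\infty)=\norm s^2$. Taking $t=\norm s_\infty$, or $t=(\norm s_q^q/\eps)^{1/(q-1)}$ for $2<q<\infty$, gives
\begin{equation}\label{eq:omegaLq}
\omega_s(\eps)\le\norm s_\infty\,\eps,\qquad\qquad\omega_s(\eps)\le2\norm s_q^{q/(q-1)}\eps^{(q-2)/(q-1)}\enspace .
\end{equation}

\subsection{Balanced splits and comparison criteria}\label{sec:rules}
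Let $L_k=\norm{\sh_k-s}^2$. Since
\begin{equation}\label{eq:diff}
L_k-L_l=\norm{\sh_k}^2-\norm{\sh_l}^2-2P\sh_{k-l}\enspace,
\end{equation}
comparing two estimators amounts to estimating $P\sh_g$ for a kernel $g$.

Let $m=\lfloor n/2\rfloor$. A \emph{split} is a vector $\eta\in\{-1,0,1\}^m$. We associate with it
\begin{align*}
\sh_g^{\,\eta}&=\sh_g+\frac1n\sum_{i=1}^m\eta_i\big(g(X_{2i-1},\cdot)-g(X_{2i},\cdot)\big)\enspace,\\
I(\eta)&=\{2i:\eta_i=1\}\cup\{2i-1:\eta_i=-1\}\enspace .
\end{align*}
The function $\sh_g^{\,\eta}$ does not depend on $(X_i)_{i\in I(\eta)}$, and
\begin{equation}\label{eq:average}
\sh_g=\tfrac12\big(\sh_g^{\,\eta}+\sh_g^{\,-\eta}\big)\enspace .
\end{equation}
The split is \emph{balanced for $g$} if $\norm{\sh_g^{\,\eta}-\sh_g}\le2\norm{\sh_g}$. This condition can be checked on the data. A \emph{random split} has i.i.d.\ coordinates, equal to $-1,0,1$ with probabilities $\frac16,\frac23,\frac16$.

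Given $I\subset\{1,\dots,n\}$ and an integer $b\ge1$, let $h=\lfloor|I|/b\rfloor$. Cut the $bh$ smallest elements of $I$ into $b$ consecutive blocks of size $h$. We denote by $\Med_{I,b}(f)$ the $\lceil b/2\rceil$-th smallest of the $b$ block averages of the $f(X_i)$. If $h=0$, we set $\Med_{I,b}(f)=0$.

Let $\eta^{(1)},\eta^{(2)},\dots$ be independent random splits, independent of the sample. All probabilities and expectations include this randomness. Fix $u\ge1$ and let $b_j=\lceil4(u+\log j)\rceil$. Let $N$ be the first index such that $\eta^{(N)}$ is balanced for $g$; it is almost surely finite because $\eta=0$ is balanced. With $\eta=\eta^{(N)}$, define
\[
T_u(g)=\tfrac12\Big(\Med_{I(\eta),b_N}\big(\sh_g^{\,\eta}\big)+\Med_{I(-\eta),b_N}\big(\sh_g^{\,-\eta}\big)\Big)\enspace,
\]
except that $T_u(g)=0$ when $\norm{\sh_g}=0$.

Order $\sK$ arbitrarily. Set $T_{k,l}=-T_{l,k}=T_u(k-l)$ when $k$ precedes $l$, and $T_{k,k}=0$. Let
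\[
d_{k,l}=\norm{\sh_k-\sh_l},\qquad\qquad D_{k,l}=\norm{\sh_k}^2-\norm{\sh_l}^2-2T_{k,l}\enspace .
\]
With the convention $0/0=0$, the \emph{selected kernel} is
\begin{equation}\label{eq:select}
\kh\in\arg\min_{k\in\sK}\ \max_{l\in\sK}\ \frac{D_{k,l}}{d_{k,l}}\enspace .
\end{equation}
For a probability vector $\lambda$ on $\sK$, let $\sh_\lambda=\sum_k\lambda_k\sh_k$ and
\[
\Psi_l(\lambda)=\norm{\sh_\lambda-\sh_l}^2+\sum_{k\in\sK}\lambda_k\Big(D_{k,l}-\tfrac12d_{k,l}^2\Big)\enspace .
\]
The \emph{aggregate} is obtained from a convex program:
\begin{equation}\label{eq:aggregate}
\st=\sh_{\widehat\lambda},\qquad\qquad\widehat\lambda\in\arg\min_\lambda\ \max_{l\in\sK}\Psi_l(\lambda)\enspace .
\end{equation}
Minimizers are chosen measurably.

\subsection{Probabilistic tools}
The first tool shows that balanced splits are not rare. It requires no moment assumption.

\begin{proposition}\label{prop:balance}
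Let $V_1,\dots,V_n$ be i.i.d.\ in a separable Hilbert space and independent of the splits. Set
\[
S=\sum_{i=1}^nV_i,\qquad W_\eta=\sum_{i=1}^m\eta_i(V_{2i-1}-V_{2i}),\qquad N=\min\big\{j:\norm{W_{\eta^{(j)}}}\le2\norm S\big\}\enspace .
\]
Then $\P(N>J)\le4J^{-1/4}$ for every real $J\ge1$.
\end{proposition}

The second is the classical median-of-means bound, in a form that allows $Pf^2=\infty$.

\begin{proposition}\label{prop:mom}
Let $f\in L^2$, $I$ and $b$ be deterministic, and let $h=\lfloor|I|/b\rfloor$. For every $\tau\ge1$,
\[
\P\Big(|\Med_{I,b}(f)-Pf|>4\tau\norm f\sqrt{5\,\omega_s(1/h)}\Big)\le\tau^{-b/2}\enspace .
\]
\end{proposition}

\section{Optimal oracle inequalities for arbitrary kernels}\label{sec:opt}

\subsection{Validation on the training sample}
Up to constants, $T_u(g)$ estimates $P\sh_g$ as accurately as if a second sample of size $n$ were available.

\begin{proposition}\label{prop:valid}
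Let $c_0=2000$. For every kernel $g$, every density $s\in L^2$ and all $u,t\ge1$,
\[
\P\Big(|T_u(g)-P\sh_g|>c_0\,t^{3/2}\norm{\sh_g}\sqrt{\omega_s(u/n)}\Big)\le9\,(et)^{-2u}\enspace .
\]
\end{proposition}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\sK$ be any collection of $M\ge2$ kernels and let $x\ge0$. Define $\kh$ and $\st$ by \eqref{eq:select} and \eqref{eq:aggregate} with $u=x+\log(4M)$. Let $s\in L^2$ be any density and set
\[
R_n=\omega_s\Big(\frac{x+\log M}n\Big)\le\frac{\norm s_\infty(x+\log M)}n\enspace .
\]
Then, with probability at least $1-e^{-x}$,
\begin{align}
\norm{\st-s}^2&\le\min_{k\in\sK}\norm{\sh_k-s}^2+\square R_n\enspace,\label{eq:mainagg}\\
\forall\theta\in(0,1),\qquad\norm{\sh_{\kh}-s}^2&\le(1+\theta)\min_{k\in\sK}\norm{\sh_k-s}^2+\square\frac{R_n}\theta\enspace .\label{eq:mainsel}
\end{align}
Moreover,
\[
\E\Big[\Big(\norm{\st-s}^2-\min_{k\in\sK}\norm{\sh_k-s}^2\Big)_+\Big]+\E\Big[\Big(\norm{\sh_{\kh}-s}-\min_{k\in\sK}\norm{\sh_k-s}\Big)^2\Big]\le\square R_n\enspace .
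\]
\end{theorem}

Some comments are in order.
\begin{itemize}
\item The assumptions of \cite{LMRB16} force $\Upsilon\ge\norm s_\infty$. Hence, when they hold, \eqref{eq:mainsel} improves the remainder of \eqref{eq:LMRB} by a factor of order at least $x+\log M$. For bounded $s$, the remainder vanishes as soon as $\log M=o(n)$, instead of $\log M=o(\sqrt n)$.
\item The choice $x=0$ gives an estimator with no tuning parameter such that
\begin{equation}\label{eq:risk}
\E\norm{\st-s}^2\le\E\Big[\min_{k\in\sK}\norm{\sh_k-s}^2\Big]+\square\,\omega_s\Big(\frac{\log M}n\Big)\enspace .
\end{equation}
\item No selection rule satisfies \eqref{eq:mainagg}. Even for deterministic functions, the excess loss of a selector can be of order $\sqrt{(x+\log M)/n}$ \cite[Theorem~2.1]{Bel17}.
\item By Proposition~\ref{prop:balance}, with probability at least $1-e^{-x}$, the first $(2M^2e^x)^4$ splits contain a balanced one for every pair of kernels. The number of draws is thus polynomial in $M$ and $e^x$, whatever $n$.
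\item The rules can be made deterministic by replacing $T_u(k-l)$ with a median of its conditional law given the sample. This at most doubles the probability in Proposition~\ref{prop:valid}, and the proof of the theorem leaves room for this factor.
\item The absolute constants are large, and we have not tried to reduce them.
\end{itemize}

\subsection{Main examples}
Theorem~\ref{thm:main} has no hypothesis to verify, so we only describe what it adds.

\smallskip\noindent\textbf{Example 1 (continued).} The subspaces need not be nested, and no sup-norm bound is required on their elements or on the projections of $s$. Consider all the subspaces spanned by $D$ out of $p>D$ orthonormal functions. Then $\log M\le D\log(ep/D)$, and the remainder in \eqref{eq:risk} is at most $\square\norm s_\infty D\log(ep/D)/n$. In \eqref{eq:LMRB}, the factor $D\log(ep/D)$ is squared.

\smallskip\noindent\textbf{Example 2 (continued).} The function $K$ need not be bounded, integrable or symmetric, and the bandwidths may be arbitrarily small. If $M$ is polynomial in $n$, the risk of $\st$ exceeds the best mean integrated squared error in the collection by $O(\norm s_\infty\log n/n)$. If $s$ only belongs to $L^q$ with $q>2$, the excess is $O((\log n/n)^{(q-2)/(q-1)})$ by \eqref{eq:omegaLq}.

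\smallskip\noindent\textbf{Example 3 (continued).} The weights need not lie in $[0,1]$, the function $\sum_\ell\varphi_\ell^2$ need not be bounded, and the orthonormal system may vary from one kernel to another. The three kinds of estimators may also be mixed in one collection.

\section{Minimal remainders for kernel selection and aggregation}\label{sec:min}

In this section, estimators may be randomized.

\subsection{A lower bound around every density}

\begin{theorem}\label{thm:lower}
Assume that $\mu$ has no atom. Let $s\in L^2$ be a density, $M\ge2$ and $x\ge2$. There exist at most $M$ densities $s_\sigma\le2s$ with the following property. Let $\sK$ consist of the kernels $(y,z)\mapsto s_\sigma(z)$. For every estimator $\bar s$, there is a $\sigma$ such that, when the sample has density $s_\sigma$,
\[
\P\Big(\norm{\bar s-s_\sigma}^2\ge\min_{k\in\sK}\norm{\sh_k-s_\sigma}^2+\frac1{128}\,\omega_s\Big(\frac{x+\log M}n\Big)\Big)>e^{-x}\enspace .
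\]
\end{theorem}

The bound $s_\sigma\le2s$ implies $\omega_{s_\sigma}\le4\omega_s$. Therefore, over the densities bounded by $2s$, the upper bound of Theorem~\ref{thm:main} and the lower bound of Theorem~\ref{thm:lower} match up to an absolute constant. This holds for every $s\in L^2$, all $n$ and $M$, and all $x\ge2$. Over the class of all densities bounded by a given constant, a lower bound of order $(x+\log M)/n$ was proved in \cite{Bel17}.

\subsection{The penalized criterion}
Let $P_n$ be the empirical measure and $\chi_k(y)=k(y,y)$. The kernel $\kh_{\pen}$ of \cite{LMRB16} minimizes $\norm{\sh_k}^2-2P_n\sh_k+\pen(k)$, where the optimal penalty is $\pen(k)=2P\chi_k/n$ or $\pen(k)=2P_n\chi_k/n$.

\begin{proposition}\label{prop:pen}
Let $s$ be the uniform density on $[0,1]$. Let $\sK=\{k_0,k_1\}$, where $k_0\equiv1$ and $k_1$ is the histogram kernel of the partition $\{[0,1/n],(1/n,1]\}$. Then $\min_k\norm{\sh_k-s}=0$ and, for both penalties and all $10\le x\le n$,
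\[
\P\Big(\norm{\sh_{\kh_{\pen}}-s}^2\ge\frac{x^2}{4n(\log x)^2}\Big)>e^{-x}\enspace .
\]
\end{proposition}

These two nested projection kernels satisfy all the assumptions of \cite{LMRB16} with $\Upsilon=2$, by Proposition~3.2 there. So the exponent $2$ in \eqref{eq:LMRB} cannot be lowered without changing the selection rule.

\subsection{The role of the confidence level}
The next two results follow the pattern found in \cite{DLLO16} for the estimation of a mean.

\begin{proposition}\label{prop:imposs}
For all $C,\gamma\ge1$, there exists $x_0>1$ with the following property. For every $n\ge34C$, there are two kernels on $[0,1]$ for which no estimator $\bar s$ satisfies
\begin{equation}\label{eq:imposs}
\P\Big(\norm{\bar s-s}^2>\min_{k\in\sK}\norm{\sh_k-s}^2+C\frac{\norm s_\infty x^\gamma}n\Big)\le e^{-x}
\end{equation}
for all bounded densities $s$ and both $x=1$ and $x=x_0$.
\end{proposition}

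\begin{theorem}\label{thm:free}
Let $\sK$ be any collection of $M\ge2$ kernels and let $\psi$ be a positive nondecreasing function on the positive integers. There exist a selected kernel $\kh$ and an aggregate $\st$, depending only on $\sK$ and $\psi$, with the following property. Let $x\ge0$ and $v=\lceil x+\log(4M)\rceil$. If $\norm s_\infty\le\psi(v)$, then \eqref{eq:mainagg} and \eqref{eq:mainsel} hold with probability at least $1-e^{-x}$, with $R_n=v\psi(v)/n$.
\end{theorem}

If an upper bound on $\norm s_\infty$ is known, a constant $\psi$ gives the optimal order at all levels simultaneously. Otherwise, one can let $\psi$ tend to infinity as slowly as desired.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:balance}}
We write $\E_\eta$ and $\P_\eta$ for integration with respect to a single random split, the $V_i$ being fixed.

\smallskip\noindent\emph{Step 1: a comparison of Laplace transforms.} For $\beta>0$, let
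\[
Z_\beta=\E_\eta\,e^{-\beta\norm{W_\eta}^2},\qquad\qquad z_\beta=\E\,e^{-\beta\norm S^2}>0\enspace .
\]
We claim that
\begin{equation}\label{eq:key}
\E\big[1/Z_\beta\big]\le1/z_\beta\enspace .
\end{equation}
Project the $V_i$ on the first $d$ vectors of an orthonormal basis. As $d\to\infty$, the corresponding quantities decrease to $Z_\beta$ and $z_\beta$. By monotone convergence, it suffices to prove \eqref{eq:key} in $\R^d$.

Let $G$ be an independent centered Gaussian vector with covariance $2\beta\,\mathrm{Id}$, so that $e^{-\beta\norm w^2}=\E_G\,e^{\mathrm i\psh Gw}$. For $\xi\in\R^d$, let $\phi(\xi)=\E\,e^{\mathrm i\psh\xi{V_1}}$ and
\[
a(\xi)=|\phi(\xi)|^2=\E\cos\psh\xi{V_1-V_2}\in[0,1]\enspace .
\]
Since $2m\le n$,
\[
z_\beta=\E_G\big[\phi(G)^n\big]\le\E_G\big[a(G)^m\big]=:\bar z\enspace .
\]
Integrating with respect to the split gives
\[
Z_\beta=\E_G\,Y(G),\qquad\text{where}\quad Y(\xi)=\prod_{i=1}^m\frac{2+\cos\psh\xi{V_{2i-1}-V_{2i}}}3>0\enspace .
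\]
For $|c|\le1$ we have $3/(2+c)\le2-c$. The $m$ factors of $Y(\xi)$ are independent, hence $\E[1/Y(\xi)]\le(2-a(\xi))^m$. By the Cauchy--Schwarz inequality,
\[
\bar z^{\,2}\le Z_\beta\ \E_G\big[a(G)^{2m}/Y(G)\big]\enspace .
\]
Divide by $Z_\beta$, integrate with respect to the $V_i$ and use $a(2-a)\le1$:
\[
\bar z^{\,2}\,\E\big[1/Z_\beta\big]\le\E_G\big[a(G)^{2m}(2-a(G))^m\big]\le\bar z\enspace .
\]
Thus $\E[1/Z_\beta]\le1/\bar z\le1/z_\beta$, which is \eqref{eq:key}.

\smallskip\noindent\emph{Step 2: the proportion of balanced splits.} Let $q=\P_\eta(\norm{W_\eta}\le2\norm S)$. We claim that
\begin{equation}\label{eq:q}
\P\big(q<\delta^3/2\big)\le2\delta\qquad\text{for all }\delta\in(0,1/2]\enspace .
\end{equation}
Choose $r\ge0$ such that $\P(\norm S<r)\le\delta\le\P(\norm S\le r)$.

If $r>0$, take $\beta=r^{-2}\log(1/\delta)$. Then $z_\beta\ge\delta^2$, so \eqref{eq:key} and Markov's inequality give $\P(Z_\beta\le\delta^3)\le\delta$. With probability at least $1-2\delta$, we therefore have both $\norm S\ge r$ and $Z_\beta>\delta^3$. On this event,
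\[
\delta^3<Z_\beta\le\P_\eta(\norm{W_\eta}\le2r)+e^{-4\beta r^2}\le q+\delta^4\enspace,
\]
so that $q\ge\delta^3/2$.

If $r=0$, then $z_\beta\ge\delta$ for all $\beta$. As $\beta\to\infty$, $Z_\beta$ decreases to $\P_\eta(W_\eta=0)\le q$. Hence $\E[1/q]\le1/\delta$ by \eqref{eq:key}, and \eqref{eq:q} follows from Markov's inequality.

\smallskip\noindent\emph{Step 3: conclusion.} For an integer $j\ge16$, apply \eqref{eq:q} with $\delta=j^{-1/4}$:
\[
\P(N>j)=\E(1-q)^j\le2\delta+e^{-j\delta^3/2}=2\delta+e^{-1/(2\delta)}\le3j^{-1/4}\enspace .
\]
The last bound is trivial for $1\le j<16$. For real $J\ge1$, use $\lfloor J\rfloor\ge J/2$ and $3\cdot2^{1/4}\le4$.\qed

\subsection{Proof of Proposition~\ref{prop:mom}}
If $h=0$, the error is $|Pf|\le\norm f\norm s$ and there is nothing to prove. Otherwise, let $\bar f$ be the average of $f$ over one block. For $t\ge0$, write $f=f\mathbf 1_{s\le t}+f\mathbf 1_{s>t}$. The first part has variance at most $t\norm f^2$ under $P$. The second satisfies $P(|f|\mathbf 1_{s>t})\le\norm f\,\norm{s\mathbf 1_{s>t}}$. Therefore
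\[
\E|\bar f-Pf|\le\norm f\Big(\sqrt{t/h}+2\norm{s\mathbf 1_{s>t}}\Big)\le\norm f\sqrt{5\big(t/h+\norm{s\mathbf 1_{s>t}}^2\big)}\enspace .
\]
Optimizing in $t$ gives $\E|\bar f-Pf|\le\Delta:=\norm f\sqrt{5\,\omega_s(1/h)}$. Each block average is thus at distance more than $4\tau\Delta$ from $Pf$ with probability at most $1/(4\tau)$. If the median is at such a distance, so are at least $b/2$ of the $b$ independent block averages. This has probability at most $2^b(4\tau)^{-b/2}=\tau^{-b/2}$.\qed

\subsection{Proof of Proposition~\ref{prop:valid}}
Let $J=e^{8ut}$ and $h_j=\lfloor|I(\eta^{(j)})|/b_j\rfloor$. Note that $|I(\eta)|=|I(-\eta)|$ and that $e^{-2ut}\le(et)^{-2u}$. We introduce three events.

First, let $\Omega_1=\{N\le J\}$. Proposition~\ref{prop:balance} with $V_i=g(X_i,\cdot)$ gives $\P(\Omega_1^c)\le4(et)^{-2u}$.

Second, let $\Omega_2$ be the event that, for all $j\ge1$ and both $\eta=\pm\eta^{(j)}$,
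\[
\big|\Med_{I(\eta),b_j}(\sh_g^{\,\eta})-P\sh_g^{\,\eta}\big|\le4et\,\norm{\sh_g^{\,\eta}}\sqrt{5\,\omega_s(1/h_j)}\enspace .
\]
Fix $j$ and the sign, and condition on $\eta$ and $(X_i)_{i\notin I(\eta)}$. We do not condition on the split being balanced. The function $\sh_g^{\,\eta}$ is then fixed, and the $X_i$, $i\in I(\eta)$, are i.i.d.\ with law $P$. Proposition~\ref{prop:mom} with $\tau=et$ yields
\[
\P(\Omega_2^c)\le2\sum_{j\ge1}(et)^{-b_j/2}\le2(et)^{-2u}\sum_{j\ge1}j^{-2}\le4(et)^{-2u}\enspace .
\]

Third, if $m\ge240ut$, let $\Omega_3$ be the event that $|I(\eta^{(j)})|>m/6$ for all $j\le J$. Otherwise, let $\Omega_3$ be the whole space. Each $|I(\eta^{(j)})|$ is binomial with parameters $m$ and $1/3$. In the first case, Chernoff's bound gives $\P(\Omega_3^c)\le Je^{-m/24}\le(et)^{-2u}$.

We now work on $\Omega_1\cap\Omega_2\cap\Omega_3$, which has probability at least $1-9(et)^{-2u}$. There, $b_N\le4u+32ut+1\le37ut$. Recall also that $n\le3m$. If $m\ge240ut$, then $|I(\eta^{(N)})|>m/6\ge b_N$, so that
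\[
\frac1{h_N}\le\frac{2b_N}{|I(\eta^{(N)})|}\le\frac{444\,ut}m\le\frac{1332\,ut}n\enspace .
\]
If $m<240ut$, then $1332\,ut/n\ge1$. In both cases, \eqref{eq:omega} gives
\[
\omega_s(1/h_N)\le\omega_s(1332\,ut/n)\le1332\,t\,\omega_s(u/n)\enspace .
\]
The split $\eta=\eta^{(N)}$ is balanced, so the parallelogram identity gives
\[
\tfrac12\big(\norm{\sh_g^{\,\eta}}+\norm{\sh_g^{\,-\eta}}\big)\le\big(\norm{\sh_g}^2+\norm{\sh_g^{\,\eta}-\sh_g}^2\big)^{1/2}\le\sqrt5\,\norm{\sh_g}\enspace .
\]
If $\norm{\sh_g}=0$, then $T_u(g)=P\sh_g=0$. Otherwise, \eqref{eq:average} and the definition of $\Omega_2$ show that
\[
|T_u(g)-P\sh_g|\le20et\,\norm{\sh_g}\sqrt{1332\,t\,\omega_s(u/n)}\le c_0\,t^{3/2}\norm{\sh_g}\sqrt{\omega_s(u/n)}\enspace .\qed
\]

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}
Let $\rho$ be the smallest nonnegative number such that $|T_{k,l}-P\sh_{k-l}|\le\rho\,d_{k,l}$ for all $k,l\in\sK$. By \eqref{eq:diff},
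\begin{equation}\label{eq:D}
|D_{k,l}-(L_k-L_l)|\le2\rho\,d_{k,l}\qquad\text{for all }k,l\in\sK\enspace .
\end{equation}
Let $l$ be a minimizer of $L_k$. We first prove the deterministic bounds
\begin{equation}\label{eq:det}
\sqrt{L_{\kh}}\le\sqrt{L_l}+4\rho,\qquad\qquad\norm{\st-s}^2\le L_l+2\rho^2\enspace .
\end{equation}
They use only \eqref{eq:D} and the antisymmetry of $(D_{k,k'})$.

\smallskip\noindent\emph{Selection.} By \eqref{eq:D}, $D_{l,k}\le2\rho\,d_{l,k}$ for all $k$. The definition of $\kh$ then gives $D_{\kh,l}\le2\rho\,d_{\kh,l}$. Using \eqref{eq:D} again,
\[
L_{\kh}-L_l\le4\rho\,d_{\kh,l}\le4\rho\Big(\sqrt{L_{\kh}}+\sqrt{L_l}\Big)\enspace,
\]
which implies the first bound in \eqref{eq:det}.

\smallskip\noindent\emph{Aggregation.} For every probability vector $\lambda$,
\[
\sum_{k,k'}\lambda_k\lambda_{k'}D_{k,k'}=0,\qquad\qquad\sum_{k,k'}\lambda_k\lambda_{k'}d_{k,k'}^2=2\sum_k\lambda_k\norm{\sh_\lambda-\sh_k}^2\enspace .
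\]
Hence $\sum_k\lambda_k\Psi_k(\lambda)=0$. The map $(\lambda,\lambda')\mapsto\sum_k\lambda'_k\Psi_k(\lambda)$ is continuous on a product of simplices, convex in $\lambda$ and linear in $\lambda'$. By the minimax theorem,
\[
\max_k\Psi_k(\widehat\lambda)=\max_{\lambda'}\min_\lambda\sum_k\lambda'_k\Psi_k(\lambda)\le\max_{\lambda'}\sum_k\lambda'_k\Psi_k(\lambda')=0\enspace .
\]
Now $2\psh{\sh_k-\sh_l}{\sh_l-s}=L_k-L_l-d_{k,l}^2$. Together with \eqref{eq:D}, this gives
\begin{align*}
\norm{\st-s}^2-L_l&=\norm{\st-\sh_l}^2+\sum_k\widehat\lambda_k\big(L_k-L_l-d_{k,l}^2\big)\\
&\le\Psi_l(\widehat\lambda)+\sum_k\widehat\lambda_k\Big(2\rho\,d_{k,l}-\tfrac12d_{k,l}^2\Big)\le2\rho^2\enspace,
\end{align*}
which is the second bound in \eqref{eq:det}.

\smallskip\noindent\emph{Control of $\rho$.} Apply Proposition~\ref{prop:valid} to each of the at most $M^2/2$ pairs. Since $u=x+\log(4M)>2$, for all $t\ge1$,
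\[
\P\big(\rho^2>c_0^2\,t^3\omega_s(u/n)\big)\le\tfrac92M^2(et)^{-2u}\le\tfrac9{32}\,e^{-2x}\,t^{-4}\enspace .
\]
Moreover $u\le3(x+\log M)$, so $\omega_s(u/n)\le3R_n$. Taking $t=1$ shows that $\rho^2\le3c_0^2R_n$ with probability at least $1-e^{-x}$. Integrating in $t$ gives
\[
\E\rho^2\le3c_0^2R_n\Big(1+\int_1^\infty3t^{-2}dt\Big)=12c_0^2R_n\enspace .
\]
The theorem follows from \eqref{eq:det} and from $(\sqrt{L_l}+4\rho)^2\le(1+\theta)L_l+32\rho^2/\theta$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}
We use a hypercube in the manner of Assouad (see \cite{Tsy09}), placed where $s$ is largest. Let $\eps\in(0,1]$ and an integer $D\ge1$ with $2^D\le M$ be parameters to be chosen.

Choose $t\ge0$ with $P(s>t)\le\eps\le P(s\ge t)$. As $P$ has no atom, there is a set $A$ with $\{s>t\}\subset A\subset\{s\ge t\}$ and $P(A)=\eps$. The quantity $Q=\int_As^2d\mu$ is at least $t\eps$ and at least $\int_{\{s>t\}}s^2d\mu$, so $Q\ge\omega_s(\eps)/2$.

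Lyapunov's theorem states that a finite nonatomic $\R^2$-valued measure has a convex range. Applied repeatedly to $(s\,d\mu,s^2d\mu)$, it gives a partition of $A$ into $2D$ sets $A_j^\pm$, $1\le j\le D$, such that
\[
P(A_j^\pm)=\frac\eps{2D},\qquad\qquad\int_{A_j^\pm}s^2d\mu=\frac Q{2D}\enspace .
\]
Let $A_j=A_j^+\cup A_j^-$. For $\sigma\in\{-1,1\}^D$, define
\[
s_\sigma=s\Big(1+\sum_{j=1}^D\sigma_j\big(\mathbf 1_{A_j^+}-\mathbf 1_{A_j^-}\big)\Big)\enspace .
\]
This is a density, bounded by $2s$, which gives mass $\eps$ to $A$. When the sample has density $s_\sigma$, the minimum in the statement is $0$.

On $A_j$, the two possible restrictions of $s_\sigma$ are at distance $2\sqrt{Q/D}$. Let $\bar\sigma_j$ be the sign of the one closest to $\bar s$. If $\bar\sigma_j\ne\sigma_j$, then $\int_{A_j}(\bar s-s_\sigma)^2d\mu\ge Q/D$.

Draw $\sigma$ uniformly at random. Let $\Omega$ be the event that at least $D/2$ of the sets $A_j$ contain no observation. The likelihood does not depend on the signs $\sigma_j$ of these empty sets. Given the sample and $\bar s$, those signs are therefore independent and uniform, and at least half of them differ from $\bar\sigma_j$ with probability at least $1/2$. Consequently,
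\begin{equation}\label{eq:bayes}
\P\big(\norm{\bar s-s_\sigma}^2\ge\omega_s(\eps)/8\big)\ge\P(\Omega)/2\enspace .
\end{equation}

If $\log M\ge x$, take $D=\lfloor\log_2M\rfloor\ge(\log M)/2$ and $\eps=\min(1,D/(4n))$. The expected number of observations in $A$ is at most $D/4$, so $\P(\Omega)\ge1/2$ by Markov's inequality. The right-hand side of \eqref{eq:bayes} is at least $1/4>e^{-x}$.

If $\log M<x$, take $D=1$ and $\eps=\min(1/2,x/(4n))$. Then $\P(\Omega)=(1-\eps)^n\ge e^{-x/2}$, and the right-hand side of \eqref{eq:bayes} is at least $e^{-x/2}/2>e^{-x}$.

In both cases, \eqref{eq:omega} gives $\omega_s(\eps)\ge\frac1{16}\,\omega_s((x+\log M)/n)$. The bound \eqref{eq:bayes} holds on average over $\sigma$, hence for some $\sigma$.\qed

\subsection{Proof of Proposition~\ref{prop:pen}}
Let $\nu$ be the number of observations in $[0,1/n]$. We have $\sh_{k_0}=s$. The histogram $\sh_{k_1}$ equals $\nu$ on the first bin and $(n-\nu)/(n-1)$ on the second, so
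\[
\norm{\sh_{k_1}-s}^2=\norm{\sh_{k_1}}^2-\norm{\sh_{k_0}}^2=\frac{(\nu-1)^2}{n-1}\enspace .
\]
For projection kernels, $P_n\sh_k=\norm{\sh_k}^2$, and the criterion equals $\pen(k)-\norm{\sh_k}^2$. Furthermore, $\chi_{k_0}\equiv1$, $P\chi_{k_1}=2$ and $P_n\chi_{k_1}=\nu+(n-\nu)/(n-1)$. For both penalties, $\pen(k_1)-\pen(k_0)\le2\nu/n$ when $\nu\ge1$. Since $(\nu-1)^2>2\nu$ for $\nu\ge4$, the kernel $k_1$ is selected whenever $\nu\ge4$.

Let $j=\lfloor x/\log x\rfloor$. Then $4\le j\le n$ and $j\log j\le x-4\log\log x<x-1$. Hence
\[
\P(\nu=j)=\binom nj n^{-j}\Big(1-\frac1n\Big)^{n-j}\ge j^{-j}e^{-1}>e^{-x}\enspace .
\]
On this event, the loss is at least $(j-1)^2/n$, and $j-1\ge x/(2\log x)$.\qed

\subsection{Proof of Proposition~\ref{prop:imposs}}
Let $c=17C$. Choose $B\ge2$ so large that $x_0=1+4c\log B$ satisfies $x_0^\gamma\le B$. Let $p=c/n\le1/2$ and $A=[0,p/B]$. Let $s_0\equiv1$. Let $s_1$ be the density equal to $B$ on $A$ and constant on its complement, where it is at most $1$. Then
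\[
\norm{s_1-s_0}^2\ge\frac pB(B-1)^2\ge\frac{cB}{4n}>\frac{4CB}n\enspace .
\]
Take the two kernels $(y,z)\mapsto s_0(z)$ and $(y,z)\mapsto s_1(z)$. Suppose that $\bar s$ satisfies \eqref{eq:imposs} for $s=s_1$ and $x=1$. Let $\Omega$ be the event that $\norm{\bar s-s_1}^2\le CB/n$ and that $A$ contains at most $4c$ observations.

Under $s_1$, the expected number of observations in $A$ is $c$. So $\Omega$ has probability at least $1-e^{-1}-1/4>e^{-1}$. On $\Omega$, the likelihood ratio $\prod_is_1(X_i)/s_0(X_i)$ is at most $B^{4c}$. Under $s_0$, the probability of $\Omega$ therefore exceeds $e^{-1}B^{-4c}=e^{-x_0}$. On $\Omega$, the triangle inequality gives $\norm{\bar s-s_0}^2>CB/n\ge Cx_0^\gamma/n$. Thus \eqref{eq:imposs} fails for $s=s_0$ and $x=x_0$.\qed

\subsection{Proof of Theorem~\ref{thm:free}}
We intersect confidence intervals, as in \cite{DLLO16}. For a kernel $g$ and an integer $w\ge1$, let $C_w(g)$ be the closed interval with center $T_w(g)$ and radius $c_0\norm{\sh_g}\sqrt{w\psi(w)/n}$. For $w\ge n$, the number of blocks exceeds $n$, so $T_w(g)=0$ and $0\in C_w(g)$. There is thus a smallest $\widehat w\ge1$ such that $\bigcap_{w\ge\widehat w}C_w(g)$ is nonempty. Let $\overline T(g)$ be the midpoint of this intersection. Define $\kh$ and $\st$ as in Section~\ref{sec:rules}, with $\overline T$ in place of $T_u$.

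Assume that $\norm s_\infty\le\psi(v)$. Then $\omega_s(w/n)\le w\psi(w)/n$ for all $w\ge v$. By Proposition~\ref{prop:valid} with $t=1$, we have $P\sh_{k-l}\in C_w(k-l)$ for all $w\ge v$ and all $k$ preceding $l$, except on an event of probability at most
\[
\tfrac92M^2\sum_{w\ge v}e^{-2w}\le\frac9{32}\,\frac{e^{-2x}}{1-e^{-2}}\le e^{-x}\enspace .
\]
Outside this event, $\widehat w\le v$ for every pair, so $\overline T(k-l)$ and $P\sh_{k-l}$ both lie in $C_v(k-l)$. Hence \eqref{eq:D} holds with $\rho=2c_0\sqrt{v\psi(v)/n}$, and \eqref{eq:det} completes the proof.\qed

\begin{thebibliography}{LMRB16}

\bibitem[AL16]{AL16}
S.~Arlot and M.~Lerasle.
Choice of $V$ for $V$-fold cross-validation in least-squares density estimation.
\emph{J. Mach. Learn. Res.}, 17(208):1--50, 2016.

\bibitem[Bel17]{Bel17}
P.~C. Bellec.
Optimal exponential bounds for aggregation of density estimators.
\emph{Bernoulli}, 23(1):219--248, 2017.

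\bibitem[Bel18]{Bel18}
P.~C. Bellec.
Optimal bounds for aggregation of affine estimators.
\emph{Ann. Statist.}, 46(1):30--59, 2018.

\bibitem[Bir14]{Bir14}
L.~Birg\'e.
Model selection for density estimation with $\mathbb L_2$-loss.
\emph{Probab. Theory Related Fields}, 158:533--574, 2014.

\bibitem[DLLO16]{DLLO16}
L.~Devroye, M.~Lerasle, G.~Lugosi, and R.~I. Oliveira.
Sub-Gaussian mean estimators.
\emph{Ann. Statist.}, 44(6):2695--2725, 2016.

\bibitem[DRZ12]{DRZ12}
D.~Dai, P.~Rigollet, and T.~Zhang.
Deviation optimal learning using greedy $Q$-aggregation.
\emph{Ann. Statist.}, 40(3):1878--1905, 2012.

\bibitem[DS12]{DS12}
A.~S. Dalalyan and J.~Salmon.
Sharp oracle inequalities for aggregation of affine estimators.
\emph{Ann. Statist.}, 40(4):2327--2355, 2012.

\bibitem[GL11]{GL11}
A.~Goldenshluger and O.~Lepski.
Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality.
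\emph{Ann. Statist.}, 39(3):1608--1632, 2011.

\bibitem[Hal77]{Hal77}
G.~Hal\'asz.
Estimates for the concentration function of combinatorial number theory and probability.
\emph{Period. Math. Hungar.}, 8:197--211, 1977.

\bibitem[HNN25]{HNN25}
V.~H. Hoang, T.~D. Nguyen, and T.~M.~N. Nguyen.
Adaptive density estimation using projection kernels and penalized comparison to overfitting.
arXiv:2509.07800, 2025.

\bibitem[KKS95]{KKS95}
J.~Kahn, J.~Koml\'os, and E.~Szemer\'edi.
On the probability that a random $\pm1$-matrix is singular.
\emph{J. Amer. Math. Soc.}, 8(1):223--240, 1995.

\bibitem[LM20]{LM20}
G.~Lugosi and S.~Mendelson.
Risk minimization by median-of-means tournaments.
\emph{J. Eur. Math. Soc.}, 22(3):925--965, 2020.

\bibitem[LMR17]{LMR17}
C.~Lacour, P.~Massart, and V.~Rivoirard.
Estimator selection: a new method with applications to kernel density estimation.
\emph{Sankhya A}, 79:298--335, 2017.

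\bibitem[LMRB16]{LMRB16}
M.~Lerasle, N.~Magalh\~aes, and P.~Reynaud-Bouret.
Optimal kernel selection for density estimation.
In \emph{High Dimensional Probability VII}, Progr. Probab. Birkh\"auser, 2016. arXiv:1511.02112.

\bibitem[LO11]{LO11}
M.~Lerasle and R.~I. Oliveira.
Robust empirical mean estimators.
arXiv:1112.3914, 2011.

\bibitem[Mas07]{Mas07}
P.~Massart.
\emph{Concentration inequalities and model selection}.
Lecture Notes in Mathematics 1896. Springer, 2007.

\bibitem[McC69]{McC69}
P.~J. McCarthy.
Pseudo-replication: half samples.
\emph{Rev. Internat. Statist. Inst.}, 37:239--264, 1969.

\bibitem[MR12]{MR12}
K.~L. Morgan and D.~B. Rubin.
Rerandomization to improve covariate balance in experiments.
\emph{Ann. Statist.}, 40(2):1263--1282, 2012.

\bibitem[NY83]{NY83}
A.~S. Nemirovsky and D.~B. Yudin.
\emph{Problem complexity and method efficiency in optimization}.
Wiley, 1983.

\bibitem[Pen26]{Pen26}
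J.~Peng.
Optimal rates for aggregation of affine estimators.
arXiv:2609.07166, 2026.

\bibitem[RT07]{RT07}
P.~Rigollet and A.~B. Tsybakov.
Linear and convex aggregation of density estimators.
\emph{Math. Methods Statist.}, 16(3):260--280, 2007.

\bibitem[Tsy09]{Tsy09}
A.~B. Tsybakov.
\emph{Introduction to nonparametric estimation}.
Springer, 2009.

\end{thebibliography}
\end{document}
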